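# A short proof of the tensor-train row sampling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bharadwaj, Rakhshan, Malik and Rabusseau showed that the rows of a left-orthogonal tensor-train chain can be sampled exactly, in proportion to their squared norms, in time logarithmic in the mode sizes. We give a short, self-contained proof for arbitrary ranks and mode sizes, with the same worst-case time and space bounds. It uses one identity and binary search in an array, and needs no conditional distributions or auxiliary sampler. A separate argument reduces the construction time to linear in the input size.

## 1. The theorem and previous work

Let $\mathcal A_k\in\mathbb R^{R_{k-1}\times I_k\times R_k}$ for $1\le k\le j$, with $R_0=1$. Write $B_{k,i}=\mathcal A_k[:,i,:]$ for the slices of the $k$-th core. The core is *left-orthogonal* if the $I_kR_{k-1}\times R_k$ matrix obtained by stacking its slices has orthonormal columns, that is,

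$$
\sum_{i=1}^{I_k}\|B_{k,i}h\|^2=\|h\|^2\qquad\text{for all }h\in\mathbb R^{R_k}. \tag{1}
$$

This forces $R_k\le I_kR_{k-1}$.

Let $A_{\le k}$ be the matrix whose row $(i_1,\dots,i_k)$ is $B_{1,i_1}\cdots B_{k,i_k}$, and let $A_{\le0}=(1)$. Rows are ordered lexicographically, with the last index most significant. Put $A=A_{\le j}$. The target distribution on rows is

$$
\pi(m)=\|A[m,:]\|^2/\|A\|_F^2 .
$$

**Theorem 1** ([1, Theorem 1.1]). *If all cores are left-orthogonal, there is a data structure with the following properties.*

1. *It is built in time $O\big(\sum_k I_kR_{k-1}R_k^2\big)$ and occupies space $O\big(\sum_k I_kR_{k-1}R_k\big)$.*
2. *It draws a row with distribution exactly $\pi$ in worst-case time*
$$
O\Big(\sum_{k=1}^j R_k^2\log\frac{2I_kR_{k-1}}{R_k}\Big).
$$

*In particular, for equal ranks $R$ and mode sizes $I\ge2$, construction takes $O(IR^3)$ time per core and a sample takes $O(jR^2\log I)$ time.*

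As in [1, 2], real arithmetic and uniform random draws have unit cost. The statement makes two conventions of [1] explicit. The factor 2 keeps the logarithm from vanishing when $I_kR_{k-1}=R_k$; the same additive $R_k^2$ is absorbed into the logarithmic term in [1, Appendix B.3]. Also, the figure $O(IR^3)$ in [1] is a cost per core, as its general formula shows.

**Previous work.** Sampling a canonical tensor train one index at a time, through conditional distributions, is standard in physics; see Ferris and Vidal [3]. Evaluating all the conditional probabilities costs time at least linear in each $I_k$. Blanc and Rendle [4] and Bharadwaj et al. [2] sample from quadratic weights in logarithmic time using trees of partial Gram matrices. The proof in [1] derives the conditional distributions, shows that a process started from a random column reproduces them, and calls the tree sampler of [2] at each core. It is the only proof of Theorem 1 that I know of.

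**What is new.** Section 2 proves Theorem 1 in full by inverting the cumulative distribution of an entire column of $A$. The probabilistic part of the proof is one line. The rest is a deterministic search in a table of running sums, and no outside result is used. Section 3 compares the two proofs and credits the ideas retained. Section 4, which is not needed for Theorem 1, gives a different sampler with better construction time, space and expected sampling time.

## 2. Proof of Theorem 1

For a vector $x$, divide $[0,\|x\|^2)$ into consecutive half-open intervals of lengths $x_1^2,x_2^2,\dots$. Let $\operatorname{loc}(x,u)$ be the index of the interval containing $u$.

**The identity.** The vector $A_{\le k}h$ consists of $I_k$ consecutive blocks, the $i$-th being $A_{\le k-1}B_{k,i}h$. By (1) and induction on $k$, every $A_{\le k}$ preserves norms. So, for fixed $k$ and $h$, the first $t$ blocks have total squared norm

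$$
F(t)=\sum_{i\le t}\|B_{k,i}h\|^2=h^\top G_{k,t}\,h,
\qquad\text{where}\quad G_{k,t}=\sum_{i\le t}B_{k,i}^\top B_{k,i}. \tag{2}
$$

**The sampler.** Draw $r\in\{1,\dots,R_j\}$ and $u\in[0,1)$ uniformly and independently, and return $\operatorname{loc}(Ae_r,u)$. The columns $Ae_r$ are unit vectors, so row $m$ is returned with probability

$$
\frac1{R_j}\sum_r A[m,r]^2=\pi(m).
$$

To compute $\operatorname{loc}(A_{\le k}h,u)=(i_1,\dots,i_k)$ for $0\le u<\|h\|^2$, find the block containing $u$. This is the unique $i$ with

$$
F(i-1)\le u<F(i). \tag{3}
$$

Then $i_k=i$. The remaining indices give the position inside that block, so we repeat with $k-1$, $B_{k,i}h$ and $u-F(i-1)$ in place of $k$, $h$ and $u$. It remains to solve (3) quickly.

**The table.** For core $k$, put $s=\lceil R_k/R_{k-1}\rceil$. Compute the running sum $G_{k,t}$ in one pass over the slices, and store it whenever $t$ is a multiple of $s$ with $0\le t<I_k$. Each slice costs $O(R_{k-1}R_k^2)$. Since $I_kR_{k-1}/R_k\ge1$, the number of stored matrices is

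$$
n_k=\lceil I_k/s\rceil\le 2I_kR_{k-1}/R_k .
$$

Each has $R_k^2$ entries. This proves part 1.

**The search.** The function $F$ is nondecreasing, with $F(0)=0\le u<F(I_k)$. Use binary search to find the largest stored $t$ with $F(t)\le u$. By the second expression in (2), each probe costs $O(R_k^2)$.

The solution of (3) now satisfies $t<i\le t+s$. Find it by adding the terms $\|B_{k,t+1}h\|^2,\|B_{k,t+2}h\|^2,\dots$ to $F(t)$ until the sum exceeds $u$. This also yields $B_{k,i}h$ and $F(i-1)$. It costs $O(sR_{k-1}R_k)$, and

$$
sR_{k-1}R_k\le (R_k+R_{k-1})R_k\le 2R_k^2+R_{k-1}^2 .
$$

Core $k$ therefore takes time $O\big(R_k^2(1+\log n_k)+R_{k-1}^2\big)$. Summing over $k$, and using $\sum_kR_{k-1}^2\le\sum_kR_k^2$, gives the bound in part 2. If the entries of the sampled row are wanted, multiplying its slices from left to right takes a further $O(\sum_kR_{k-1}R_k)=O(\sum_k R_k^2)$ operations. ∎

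## 3. Comparison with the original proof

The complete sampling algorithm is as follows.

```
draw r uniformly from {1,…,R_j} and u uniformly from [0,1);  h ← e_r
for k = j,…,1:
    t ← largest stored index with hᵀ G[k,t] h ≤ u      (binary search)
    u ← u − hᵀ G[k,t] h;  i ← t+1
    while u ≥ ‖B[k,i] h‖²:  { u ← u − ‖B[k,i] h‖²;  i ← i+1 }
    i_k ← i;  h ← B[k,i] h
return (i_1,…,i_j)
```

The proof in [1] has four components, assembled in its Appendix B.4. None of them is needed here.

| Component of [1] | Why it is not needed |
|---|---|
| Lemma 4.1 and Appendix B.1: a trace formula for the conditional law of each index, given a matrix-valued history | We never condition on previously chosen indices. |
| Lemma 4.2 and Appendix B.2: equivalence with a second process that has a vector-valued history | The output law follows from the definition of $\operatorname{loc}$. |
| A reduction from sampling slices to sampling rows of the matricized core | We search over slices directly. |
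| Lemma 4.3 and Appendix B.3: the segment-tree sampler imported from [2, Lemma 3.2], proved in an appendix of [2] | An array of running sums suffices, and its full analysis appears above. |

Two changes account for the saving. First, one number $u$ is carried through the whole chain without rescaling. Correctness then reduces to the fact that the intervals of a block are consecutive, so there are no normalizing constants or null events to handle. Second, inversion needs only sums over initial segments, so there is no tree to build or traverse.

The proof also gives slightly more than the theorem. Within the same time bound, it computes any prescribed quantile $\operatorname{loc}(Ah,u)$ deterministically, for any vector $h$.

The random column is taken from [1]. Caching partial Gram matrices and finishing a binary search with a short scan are ideas used in [2]. Inversion sampling is classical [5, Chapter III], and reading a sequence of symbols from one point in nested intervals is the principle of arithmetic decoding [6].

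## 4. A supplement: linear construction time

The Gram matrices can also be removed. This saves a factor $R_k$ per core in construction time and in additional space.

**Theorem 2.** *For left-orthogonal cores, there is an exact sampler for $\pi$ with construction time $O(\sum_k I_kR_{k-1}R_k)$ and additional space $O(\sum_k I_kR_{k-1})$ such that:*

*(a) a sample takes expected time $O(\sum_kR_k^2)$;*

*(b) if $R_1=\dots=R_j=R$ and $I_1=\dots=I_j=I\ge2$, a sample also takes worst-case time $O(jR^2\log I)$.*

For equal ranks and mode sizes, this strengthens Theorem 1. In general its sampling bound holds only in expectation, so it does not replace Section 2.

We use the alias method [7, 8]: given $n$ nonnegative weights, not all zero, one can build in $O(n)$ time and space a table that draws an index proportionally to its weight in worst-case time $O(1)$. The rejection step below is borrowed from samplers for determinantal point processes; see [9] and the references there.

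**Proof of (a).** For each core, build an alias table for the squared norms of the $I_kR_{k-1}$ rows of its slices. By (1), these weights sum to $R_k$. The tables meet the stated construction and space bounds.

A *run* starts from $h=e_r$, with $r$ uniform, and visits the cores $k=j,\dots,1$. At core $k$ it repeats the following *trial* until a row is accepted:

> Draw a row $a$ with probability $\|a\|^2/R_k$. Accept it with probability $(ah)^2/(\|a\|^2\|h\|^2)$.

The acceptance probability is at most 1 by Cauchy–Schwarz. If the accepted row lies in slice $i$, set $i_k=i$ and replace $h$ by $B_{k,i}h$, which is nonzero because $ah\neq0$.

One trial accepts a row of slice $i$ with probability $\|B_{k,i}h\|^2/(R_k\|h\|^2)$. By (1), it therefore succeeds with probability exactly $1/R_k$, whatever $h$ is.

Fix $r$ and $m=(i_1,\dots,i_j)$. Put $h_j=e_r$ and $h_{k-1}=B_{k,i_k}h_k$, so that $h_0=A[m,r]$. If $h_0=0$, the run cannot return $m$. Otherwise, the probability that it returns $m$ using exactly $\nu_k$ trials at each core $k$ is

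$$
\prod_k\Big(1-\frac1{R_k}\Big)^{\nu_k-1}\frac{\|h_{k-1}\|^2}{R_k\|h_k\|^2}
=A[m,r]^2\prod_k\frac1{R_k}\Big(1-\frac1{R_k}\Big)^{\nu_k-1}.
$$

Averaging over $r$ replaces $A[m,r]^2$ by $\pi(m)$. Thus the output has law $\pi$. The trial counts are geometric with means $R_k$, and are independent of each other and of the output. A trial costs $O(R_k)$ and an update of $h$ costs $O(R_{k-1}R_k)$. This proves (a).

**Proof of (b).** We cap the length of a run, send all aborted runs to one fixed row, and then correct that row's excess probability.

*The fixed row.* Start from $h=e_1$. For $k=j,\dots,1$, choose the slice maximizing $\|B_{k,i}h\|$ and replace $h$ by $B_{k,i}h$. By (1), each step keeps at least a fraction $1/I$ of $\|h\|^2$. Since $R=R_1\le I$, the resulting row $m^*$ satisfies

$$
\pi(m^*)\ge I^{-j}/R\ge I^{-j-1}.
$$

Both $m^*$ and $\pi(m^*)$ are computed during construction, in time linear in the input size.

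*The cap.* Abort a run if it is unfinished after $T=2R(j+1)\lceil\log_2(2I)\rceil$ trials. This happens with probability $f=\Pr(X<j)$, where $X\sim\operatorname{Binomial}(T,1/R)$. By Markov's inequality,

$$
f\le 2^j\,\mathbb E\,2^{-X}=2^j\Big(1-\frac1{2R}\Big)^T\le 2^j(2I)^{-j-1}\le\frac{\pi(m^*)}2 .
$$

Compute $f$ during construction from the binomial formula. This takes $O(T)=O(jIR)$ operations, which is within the stated bound.

Let an aborted run return $m^*$. By the independence shown in (a), a capped run returns each $m\ne m^*$ with probability $(1-f)\pi(m)$. It returns $m^*$ with probability $g=f+(1-f)\pi(m^*)\ge\pi(m^*)$.

*The correction.* Make one capped run. If it returns $m^*$, then with probability

$$
c=\frac{f}{(1-f)g}
$$

replace its result by that of a second, independent capped run. Here $c\le1$, because $1-f\ge\frac12$ and $g\ge2f$. Each $m\ne m^*$ is now output with probability

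$$
(1-f)\,\pi(m)\,(1+gc)=\pi(m).
$$

Hence $m^*$ has the correct probability too. At most two capped runs are made, so the expected bound in (a) persists, and the worst-case time is $O(TR+jR^2)=O(jR^2\log I)$. ∎

## References

1. V. Bharadwaj, B. T. Rakhshan, O. A. Malik and G. Rabusseau. Efficient leverage score sampling for tensor train decomposition. *NeurIPS*, 2024. arXiv:2406.02749. Lemma and appendix numbers refer to the June 2024 preprint.
2. V. Bharadwaj, O. A. Malik, R. Murray, L. Grigori, A. Buluç and J. Demmel. Fast exact leverage score sampling from Khatri–Rao products with applications to tensor decomposition. *NeurIPS*, 2023. arXiv:2301.12584.
3. A. J. Ferris and G. Vidal. Perfect sampling with unitary tensor networks. *Physical Review B* 85, 165146, 2012. arXiv:1201.3974.
4. G. Blanc and S. Rendle. Adaptive sampled softmax with kernel based sampling. *ICML*, 2018. arXiv:1712.00527.
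5. L. Devroye. *Non-Uniform Random Variate Generation*. Springer, 1986.
6. I. H. Witten, R. M. Neal and J. G. Cleary. Arithmetic coding for data compression. *Communications of the ACM* 30(6), 520–540, 1987.
7. A. J. Walker. An efficient method for generating discrete random variables with general distributions. *ACM Transactions on Mathematical Software* 3(3), 253–256, 1977.
8. M. D. Vose. A linear algorithm for generating random numbers with a given distribution. *IEEE Transactions on Software Engineering* 17(9), 972–975, 1991.
9. S. Barthelmé, N. Tremblay and P.-O. Amblard. A faster sampler for discrete determinantal point processes. *AISTATS*, 2023. arXiv:2210.17358.
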